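# A short proof of the Kuba–Sulzbach theorems on affine urns with multiple drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuba and Sulzbach proved a central limit theorem and a law of the iterated logarithm for the martingale tail sums of large-index and triangular affine urns. They also showed that the martingale limit has a density and light tails. We give a short, self-contained proof that treats all cases and both sampling schemes together. One step of the urn is a random strictly increasing map. Counting the gaps in its image gives the density. Its monotonicity gives a two-sided Gaussian estimate for a conditional Laplace transform, from which the other assertions follow. The proof also gives the optimal tail exponent, and so confirms their conjecture that the limit is subgaussian at index 1/2.

## 1. The theorem

Fix integers $m,h\ge1$ and $a,b\ge0$. At time $n$ an urn holds $W_n$ white and $B_n$ black balls, with $W_0,B_0$ deterministic. We sample $m$ balls, either always with replacement or always without. The urn initially holds at least one ball in the first scheme and at least $m$ in the second. If $K_n$ of the sampled balls are white, we return the sample and add $a+hK_n$ white and $b+h(m-K_n)$ black balls. In the notation of [KS], $a=a_m$, $b=b_0$ and $h=a_{m-1}-a_m$.

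Put
$$\sigma=a+b+mh,\qquad \Lambda=\frac{mh}{\sigma},\qquad T_n=W_n+B_n=T_0+\sigma n,$$
$$g_n=\prod_{i<n}\frac{T_i}{T_i+mh}\sim Qn^{-\Lambda},\qquad Q=\frac{\Gamma(T_0/\sigma+\Lambda)}{\Gamma(T_0/\sigma)}.$$
We study $Y_n=g_n(W_n-\pi T_n)$ and its limit $Y=Y_\infty$ in the three cases of [KS]. The table defines $\pi$, $\gamma$ and $V$.

| Case | Assumptions | $\pi$ | $\gamma$ | $V$ |
|---|---|---|---|---|
| (L) large index | $a,b\ge1$, $\Lambda>\frac12$ | $\frac a{a+b}$ | $2\Lambda-1$ | $mh^2Q^2\pi(1-\pi)/\gamma$ |
| (T) triangular, $\Lambda<1$ | $a=0$, $b\ge1$, $W_0\ge1$ | $0$ | $\Lambda$ | $hQY$ |
| (P) Pólya, $\Lambda=1$ | $a=b=0$, $W_0,B_0\ge1$ | $0$ | $1$ | $Y(T_0-Y)/m$ |

Throughout, $c,C$ denote positive constants that depend only on the urn.

**Theorem.** In all three cases and for both sampling schemes, the following hold.

**(a)** $(Y_n)$ is a martingale that converges almost surely to a limit $Y$. In case (P), $0\le Y\le T_0$. In cases (L) and (T),
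$$\mathbb P(|Y|>x)\le C\exp\big(-cx^{1/(1-\Lambda)}\big),\qquad x>0 .$$

**(b)** $Y$ has a density, and hence $V>0$ almost surely. The density is bounded in case (L), in case (T) if $W_0\ge h$, and in case (P) if $W_0,B_0\ge h$.

**(c)** Let $R_n=n^{\gamma/2}(Y-Y_n)$, and let $\mathcal N$ be standard normal and independent of $V$. Then $R_n/\sqrt V\to\mathcal N$ in distribution. Also $R_n\to\sqrt V\mathcal N$ in distribution and with all moments.

**(d)** Almost surely,
$$\limsup_{n\to\infty}\frac{R_n}{\sqrt{2V\log\log n}}=1,\qquad \liminf_{n\to\infty}\frac{R_n}{\sqrt{2V\log\log n}}=-1 .$$

This contains Theorems 2 and 3 of [KS], whose arXiv version we follow. In case (L), their martingale is $\mathcal W_n=Y_n-Y_0$ and their constant $\alpha$ equals $V^{-1/2}$. In the other cases, their martingale is $\mathfrak W_n=Y_n$ and their normalisation $\beta\eta$ corresponds to $V^{-1/2}$.

**A correction.** The constant $\beta$ printed in their Theorem 3 should be $(hQ)^{-1/2}$ in case (T) and $\sqrt m$ in case (P). These values agree with the conditional variances in their own Lemma 3. As a check, take the classical Pólya urn with $m=h=W_0=B_0=1$. Here $Y/2$ is uniform on $[0,1]$, and given $Y$ the draws are independent Bernoulli$(Y/2)$ variables. Thus $\beta=1$, whereas the printed formula gives $\sqrt{2/3}$.

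## 2. Previous work and what is new

For $m=1$, Heyde [H] proved the central limit theorem and the law of the iterated logarithm for Pólya's urn. Gouet [G] proved functional central limit theorems for balanced urns. More is known about the limit law when $m=1$. See [J] for triangular urns, [CMP] for large urns, and [GLRS] for sharp tails in the special case of the elephant random walk. A later martingale treatment of $m=1$ is [L], which obtains the fluctuations of Pólya's urn from Heyde's theorem.

For general $m$, the density in case (P) is due to Chen and Wei [CW] and Chen and Kuba [CK]. Crimaldi [Cr] proved central limit theorems for a randomly reinforced version of that case. Kuba and Mahmoud [KM] introduced the affine class and proved convergence of $Y_n$, almost surely and with moments.

The only proof of the full Kuba–Sulzbach theorems that I know is the original one [KS]. It uses:

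- Heyde's limit theorems for martingale tail sums and a moment convergence theorem of Hall and Heyde;
- the moment convergence from [KM], and case-by-case expansions of second and fourth moments;
- the concentration inequalities of Azuma and of Chung and Lu;
- finite-difference identities for each sampling scheme, with separate boundary cases.

**The new proof** needs none of these. It rests on two observations.

1. The column sums of the transition matrix are the probabilities that a point lies in the image of a random increasing map. A direct count bounds them (Lemma 1).
2. The variance still to come is a Lipschitz function of the present state. Adding it to the exponent gives both a supermartingale and a submartingale (Lemma 3). The resulting estimate yields the tails, the central limit theorem, the moments and the iterated logarithm.

**The statement is also stronger** in two respects.

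- In case (T) with $\Lambda\le\frac12$, [KS] obtain an exponential tail and conjecture a subgaussian one at $\Lambda=\frac12$. Part (a) proves this conjecture. Its exponent is optimal for every $\Lambda<1$.
- The moment convergence in (c) is proved in [KS] only for $\Lambda>\frac12$.

Some ingredients are borrowed. The martingale is that of [KM]. Deducing a density from a recursion for the largest atom follows [CW, KS]. Exponential supermartingales are a classical device, as in [F], where the exponent contains the variance already accumulated. The last section uses Cramér's tilting and the usual geometric blocks of Khinchin and Kolmogorov.

Besides $L^2$ martingale convergence and Doob's maximal inequality, we quote two textbook facts.

- **Continuity theorem** (see [Cu]). If $\mathbb Ee^{s\xi_n}\to\mathbb Ee^{s\xi}<\infty$ for every real $s$, then $\xi_n\to\xi$ in distribution and with all moments.
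- **Lévy's Borel–Cantelli lemma** [W, §12.15]. Let $(\mathcal G_k)$ be a filtration and $A_k\in\mathcal G_{k+1}$. If $\sum_k\mathbb P(A_k\mid\mathcal G_k)=\infty$ almost surely, then almost surely infinitely many $A_k$ occur.

## 3. The urn as a random increasing map

At time $n$, number the balls $1,\dots,T_n$, white balls first. Sample labels $u_1,\dots,u_m$ uniformly from $\{1,\dots,T_n\}$, with or without replacement, independently of the past. Then
$$W_{n+1}=a+F_n(W_n),\qquad F_n(w)=w+h\,\#\{j:u_j\le w\}.$$
The maps $F_n:\mathbb Z\to\mathbb Z$ are independent and strictly increasing. Write $\mathbb P_n$, $\mathbb E_n$, $\operatorname{Var}_n$ for conditioning on the labels drawn before time $n$.

**Lemma 1.** For every integer $y$ with $h\le y\le T_n+(m-1)h$,
$$\mathbb P\big(y\notin F_n(\mathbb Z)\big)\ge\frac{mh}{T_n}\Big(1-\frac{m^2h}{T_n}\Big).$$

*Proof.* Let $I=(y-mh,\,y]$ and fix $j$. With probability at least $1-m^2h/T_n$, the $m-1$ labels other than $u_j$ all avoid $I$. Condition on such values, and suppose that $r$ of them lie to the left of $I$. Put
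$$J=\big(y-(r+1)h,\ y-rh\big]\subset I.$$

The $h$ integers in $J$ are valid labels. Indeed, $y-(r+1)h\ge0$ holds by hypothesis if $r=0$, and otherwise because some label lies to the left of $I$. Likewise, $y-rh\le T_n$ holds by hypothesis if $r=m-1$, and otherwise because some label lies to the right of $I$.

None of these $h$ labels has been used. So in either scheme $u_j\in J$ with conditional probability at least $h/T_n$. When this happens, $F_n$ skips $y$:
$$F_n(u_j-1)=u_j-1+rh<y<u_j+(r+1)h=F_n(u_j).$$
The events obtained for $j=1,\dots,m$ are disjoint, because on the $j$th one $u_j$ is the only label in $I$. ∎

Now let $p_n=W_n/T_n$. The binomial and hypergeometric laws give
$$\mathbb E_nK_n=mp_n,\qquad \operatorname{Var}_nK_n=m\rho_np_n(1-p_n).$$
Here $\rho_n=1$ with replacement or if $m=1$, and $\rho_n=(T_n-m)/(T_n-1)$ otherwise. We use only that $0\le\rho_n\le1$ and $\rho_n\to1$.

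Since $a-\pi\sigma=-\pi mh$, we have
$$W_{n+1}-\pi T_{n+1}=\Big(1+\frac{mh}{T_n}\Big)(W_n-\pi T_n)+h(K_n-mp_n).$$
Therefore, with $D_n=g_nT_n$,
$$Y_{n+1}-Y_n=hg_{n+1}(K_n-mp_n),\qquad p_n=\pi+Y_n/D_n. \tag{1}$$
So $(Y_n)$ is a martingale, from any starting composition. For $n\le N\le\infty$, define
$$v_i=\operatorname{Var}_iY_{i+1}=mh^2g_{i+1}^2\rho_i\,p_i(1-p_i),\qquad U_{n,N}=\sum_{n\le i<N}\mathbb E_nv_i .$$
For finite $N$, we have $U_{n,N}=\operatorname{Var}_nY_N$.

**Lemma 2.**

(i) For finite $N$, $U_{n,N}$ is a function of $Y_n$ with Lipschitz constant at most $hg_n$.

(ii) In case (L), $U_{n,\infty}\le C(n+1)^{-\gamma}$. In cases (T) and (P), $U_{n,\infty}\le hg_nY_n$. In particular, $Y_n$ converges almost surely and in $L^2$.

(iii) Almost surely, $U_{n,N}=V(n^{-\gamma}-N^{-\gamma})+o(n^{-\gamma})$ as $n\to\infty$, uniformly in $n\le N\le\infty$.

*Proof.* (i) Start two urns at time $n$ with $W_n\le W_n'$ white balls out of $T_n$, and drive both by the same maps. Then $p_i\le p_i'$ for all $i\ge n$. The function $p(1-p)$ is 1-Lipschitz on $[0,1]$, so (1) gives
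$$\mathbb E_n|v_i'-v_i|\le mh^2g_{i+1}^2\,\mathbb E_n(p_i'-p_i)=\frac{mh^2g_{i+1}^2}{g_iT_i}(Y_n'-Y_n)\le h(g_i-g_{i+1})(Y_n'-Y_n).$$
The last step uses $g_i-g_{i+1}=mhg_{i+1}/T_i$. Now sum over $i$.

(ii) In case (L), sum the bounds $v_i\le C(i+1)^{-2\Lambda}$. In the other cases, use (i) to compare with an urn that has no white balls, for which $Y_n=U_{n,N}=0$. Taking $n=0$ shows that the martingale is bounded in $L^2$.

(iii) By (1), for $i\ge n$,
$$\mathbb E_n[p_i(1-p_i)]=\Big(\pi+\frac{Y_n}{D_i}\Big)\Big(1-\pi-\frac{Y_n}{D_i}\Big)-\frac{U_{n,i}}{D_i^2}.$$
By (ii), $Y_n\to Y$ and $U_{n,\infty}\to0$ almost surely. Also $D_i\sim Q\sigma i^{1-\Lambda}$, and in case (P) we have $D_i=T_0=mhQ$. So, uniformly in $i\ge n$, the display equals
$$\pi(1-\pi)+o(1),\qquad \frac{Y+o(1)}{Q\sigma i^{1-\Lambda}},\qquad \frac{Y(T_0-Y)}{T_0^2}+o(1)$$
in cases (L), (T) and (P) respectively. Multiplying by $mh^2g_{i+1}^2\rho_i\sim mh^2Q^2i^{-2\Lambda}$ gives $\mathbb E_nv_i=(\gamma V+o(1))\,i^{-\gamma-1}$ in each case. Sum over $i$. ∎

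## 4. The Laplace transform

**Lemma 3.** There are constants $c_0,C_0>0$ with $c_0C_0\le\frac12$ such that, for $n\le N\le\infty$ and $\delta:=|t|g_n\le c_0$,
$$\Big(\frac12-C_0\delta\Big)t^2U_{n,N}\ \le\ \log\mathbb E_ne^{t(Y_N-Y_n)}\ \le\ \Big(\frac12+C_0\delta\Big)t^2U_{n,N}. \tag{2}$$

*Proof.* If a random variable $\xi$ takes values in an interval of length $\varepsilon\le1$, then Taylor expansion of $e^{\xi-\mathbb E\xi}$ and of the logarithm gives
$$\log\mathbb Ee^\xi=\mathbb E\xi+\big(\tfrac12+O(\varepsilon)\big)\operatorname{Var}\xi. \tag{3}$$

Let $N$ be finite and $\delta$ small. For $\theta\in[0,1]$, set
$$\Phi_i=tY_i+\theta t^2U_{i,N},\qquad n\le i\le N.$$
Since $U_{i,N}=v_i+\mathbb E_iU_{i+1,N}$, we have $\mathbb E_i\Phi_{i+1}=\Phi_i-\theta t^2v_i$. By Lemma 2(i), $\Phi_{i+1}=f(Y_{i+1})$ for a function $f$ satisfying
$$(1-h\delta)\,|t|\,|y-y'|\le|f(y)-f(y')|\le(1+h\delta)\,|t|\,|y-y'|.$$
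A variance is half the mean squared difference of two independent copies. Hence $\operatorname{Var}_i\Phi_{i+1}=(1+O(\delta))t^2v_i$.

Under $\mathbb P_i$, the variable $Y_{i+1}$ lies in an interval of length $mhg_n$, by (1). So $\Phi_{i+1}$ lies in an interval of length $O(\delta)$, and (3) gives
$$\log\mathbb E_ie^{\Phi_{i+1}}=\Phi_i+\big(\tfrac12-\theta+\varepsilon_i\big)t^2v_i,\qquad|\varepsilon_i|\le C_0\delta.$$
This holds for $\delta\le c_0$, where $c_0$ and $C_0$ depend only on $m$ and $h$. Decrease $c_0$ so that $c_0C_0\le\frac12$.

Thus $e^{\Phi_i}$ is a supermartingale for $\theta=\frac12+C_0\delta$ and a submartingale for $\theta=\frac12-C_0\delta$. Since $\Phi_N=tY_N$, comparing times $n$ and $N$ gives (2).

Finally, $Y_N=\mathbb E_NY$, so Jensen's inequality gives $\mathbb E_ne^{tY_N}\le\mathbb E_ne^{tY}$. With Fatou's lemma, this shows that $\mathbb E_ne^{tY_N}\to\mathbb E_ne^{tY}$. Hence (2) also holds for $N=\infty$. ∎

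## 5. Proof of the theorem

### (a) Tails

Convergence was proved in Lemma 2(ii). In case (P), $Y_n=T_0p_n\in[0,T_0]$.

In the other cases, $|Y_n|\le D_n\le Cn^{1-\Lambda}$, and so $U_{n,\infty}\le Cn^{1-2\Lambda}$ by Lemma 2(ii). Take $t=\pm c_0/g_n$, which has order $n^\Lambda$. Then (2) gives
$$\mathbb Ee^{tY}\le\mathbb E\exp\big(tY_n+t^2U_{n,\infty}\big)\le e^{Cn}.$$
By Markov's inequality, there is a constant $C'$ with $\mathbb P(|Y|>C'n^{1-\Lambda})\le2e^{-n}$ for all $n\ge1$. This proves (a).

### (b) Density

Fix $\ell$. Let $G_\ell=\{W_\ell\ge h,\ B_\ell\ge h\}$, and for $n\ge\ell$ put $\mu_n=\max_w\mathbb P(G_\ell,\,W_n=w)$. Since $F_n$ is injective and independent of the past,
$$\mathbb P(G_\ell,\,W_{n+1}=a+y)\le\mu_n\sum_w\mathbb P\big(F_n(w)=y\big)=\mu_n\,\mathbb P\big(y\in F_n(\mathbb Z)\big).$$
On $G_\ell$ we have $h\le W_n\le T_n-h$, so the left side vanishes unless $y$ is in the range of Lemma 1. That lemma gives
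$$\mu_{n+1}\le\big(1-\Lambda/n+O(n^{-2})\big)\mu_n.$$
Hence $\mu_n\le C_\ell\,g_n$ for some constant $C_\ell$.

An open interval $A$ contains at most $|A|/g_n+1$ possible values of $Y_n$. By Fatou's lemma,
$$\mathbb P(G_\ell,\,Y\in A)\le\liminf_n\mathbb P(G_\ell,\,Y_n\in A)\le C_\ell|A|.$$
So the measure $\mathbb P(G_\ell,\,Y\in\cdot\,)$ has a bounded density. Under the hypotheses for boundedness in (b), the event $G_h$ is certain, and we are done.

In general, it suffices to show that the increasing events $G_\ell$ have a union of probability one. If $a\ge1$, then $W_h\ge h$. If $a=0$, then ball number $1$ is always white. It is sampled at time $n$ with probability at least $1/T_n$, independently for different $n$. As $\sum1/T_n=\infty$, it is almost surely sampled at some time, and from then on $W_n\ge h$. The same argument applies to black, using ball number $T_n$. This proves (b).

### (c) Central limit theorem and moments

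Put $Z_{n,N}=(Y_N-Y_n)/\sqrt{U_{n,N}}$, with $0/0=0$, and fix $\kappa>1$. Since $V>0$, Lemma 2(iii) gives $g_n/\sqrt{U_{n,N}}=O(n^{\gamma/2-\Lambda})$ almost surely, uniformly in $N\ge\kappa n$. In every case $\gamma/2<\Lambda$.

There are only finitely many histories up to time $n$, so $t$ in (2) may depend on the history. Taking $t=s/\sqrt{U_{n,N}}$, we get, almost surely,
$$\mathbb E_ne^{sZ_{n,N}}=(1+o(1))\,e^{s^2/2},\qquad\text{uniformly for }|s|\le\log n,\ \ \kappa n\le N\le\infty. \tag{4}$$

By the continuity theorem, the conditional law of $Z_{n,\infty}$ converges almost surely to the standard normal law. By bounded convergence, so does its unconditional law. Since $n^\gamma U_{n,\infty}\to V$, it follows that $R_n/\sqrt V\to\mathcal N$ in distribution.

Next, fix $s\in\mathbb R$ and take $t=sn^{\gamma/2}$ in (2). This gives $\mathbb E_ne^{sR_n}\to e^{s^2V/2}$ almost surely. For $n$ beyond a deterministic threshold, (2), Lemma 2(ii) and Jensen's inequality give
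$$\mathbb E_ne^{sR_n}\le e^{Cs^2(1+|Y_n|)}\le\mathbb E_ne^{Cs^2(1+|Y|)}.$$
By (a), $|Y|$ has all exponential moments, so the right side is uniformly integrable. Hence
$$\mathbb Ee^{sR_n}\to\mathbb Ee^{s^2V/2}=\mathbb Ee^{s\sqrt V\mathcal N}<\infty.$$
The continuity theorem completes the proof of (c).

### (d) Law of the iterated logarithm

We first deduce two tail bounds from (4). Almost surely, for all large $n$, all $\kappa n\le N\le\infty$ and all $0\le s\le\frac12\log n$,
$$\mathbb P_n\Big(\sup_{n\le i\le N}|Y_i-Y_n|>s\sqrt{U_{n,N}}\Big)\le3e^{-s^2/2}, \tag{5}$$
$$\mathbb P_n(Z_{n,N}\ge s)\ge\tfrac14e^{-s^2/2-s}. \tag{6}$$

For (5), apply Doob's inequality to the two submartingales $\exp\big(\pm s(Y_i-Y_n)/\sqrt{U_{n,N}}\big)$.

For (6), write $Z=Z_{n,N}$ and tilt $\mathbb P_n$ by the density $e^{sZ}/\mathbb E_ne^{sZ}$. Under the tilted law, $Z-s$ has Laplace transform
$$u\mapsto e^{-us}\,\mathbb E_ne^{(s+u)Z}\big/\mathbb E_ne^{sZ}.$$
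By (4), this tends to $e^{u^2/2}$ along every admissible sequence $(n,N,s)$ with $n\to\infty$. So the tilted probability of $\{s\le Z\le s+1\}$ tends, uniformly, to $\mathbb P(0\le\mathcal N\le1)>\frac13$. On this event the tilting density is at most $(1+o(1))e^{s^2/2+s}$, which gives (6).

Now fix $q>1$, take $\kappa=\sqrt q$, and put
$$n_k=\lfloor q^k\rfloor,\qquad \varphi_n=\sqrt{2Vn^{-\gamma}\log\log n}.$$
Note that $\log\log n_k\sim\log k$.

*Upper bound.* Let $s_k=\sqrt{2q\log k}$. Let $A_k$ be the union of the two events in (5) with $n=n_k$, $s=s_k$ and $N\in\{n_{k+1},\infty\}$. Almost surely, $\mathbb P_{n_k}(A_k)\le6k^{-q}$ for large $k$. The events $A_k\cap\{\mathbb P_{n_k}(A_k)\le6k^{-q}\}$ have summable probabilities, so almost surely only finitely many $A_k$ occur.

Thus, for large $k$ and $n_k\le n\le n_{k+1}$, Lemma 2(iii) gives
$$|Y-Y_n|\le s_k\Big(\sqrt{U_{n_k,\infty}}+\sqrt{U_{n_k,n_{k+1}}}\Big)\le q^{(1+\gamma)/2}\Big(1+\sqrt{1-q^{-\gamma}}+o(1)\Big)\varphi_n .$$
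Letting $q\downarrow1$ along a sequence, we obtain $\limsup|Y-Y_n|/\varphi_n\le1$.

*Lower bound.* Now let $s_k=\sqrt{2(1-1/q)\log k}$. By (6),
$$\sum_k\mathbb P_{n_k}\big(Z_{n_k,n_{k+1}}\ge s_k\big)=\infty\quad\text{almost surely.}$$
By Lévy's lemma, $Z_{n_k,n_{k+1}}\ge s_k$ for infinitely many $k$. For these $k$, Lemma 2(iii) and the upper bound give
$$Y-Y_{n_k}\ge s_k\sqrt{U_{n_k,n_{k+1}}}-|Y-Y_{n_{k+1}}|\ge\Big(\sqrt{(1-q^{-1})(1-q^{-\gamma})}-q^{-\gamma/2}-o(1)\Big)\varphi_{n_k}.$$
Letting $q\to\infty$ along a sequence, we obtain $\limsup(Y-Y_n)/\varphi_n\ge1$.

Since (4) is symmetric in $s$, the same argument applies to $-Y_n$ and gives the lower limit. This completes the proof of the theorem. ∎

**Remark (the exponent in (a) is optimal).** Let $\Lambda<1$, and fix a possible initial history that ends with at least $m$ white balls. Continue it until time $n$ with entirely white samples. Along this history $p_i\to(a+mh)/\sigma>\pi$. So for large $n$ it has probability at least $e^{-Cn}$ and ends with $Y_n\ge2cn^{1-\Lambda}$. Since $U_{n,\infty}\le Cn^{1-2\Lambda}$, Chebyshev's inequality gives $\mathbb P(Y\ge cn^{1-\Lambda})\ge\frac12e^{-Cn}$ for large $n$. In particular, $Y$ has unbounded support, which was also left open in [KS].

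## References

[CMP] B. Chauvin, C. Mailler and N. Pouyanne, Smoothing equations for large Pólya urns, *J. Theoret. Probab.* 28 (2015), 923–957.

[CK] M.-R. Chen and M. Kuba, On generalized Pólya urn models, *J. Appl. Probab.* 50 (2013); arXiv:1106.4325.

[CW] M.-R. Chen and C.-Z. Wei, A new urn model, *J. Appl. Probab.* 42 (2005), 964–976.

[Cr] I. Crimaldi, Central limit theorems for a hypergeometric randomly reinforced urn, arXiv:1504.06999.

[Cu] J. H. Curtiss, A note on the theory of moment generating functions, *Ann. Math. Statist.* 13 (1942), 430–433.

[F] D. A. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3 (1975), 100–118.

[G] R. Gouet, Martingale functional central limit theorems for a generalized Pólya urn, *Ann. Probab.* 21 (1993), 1624–1639.

[GLRS] H. Guérin, L. Laulin, K. Raschel and T. Simon, On the limit law of the superdiffusive elephant random walk, arXiv:2409.06836.

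[H] C. C. Heyde, On central limit and iterated logarithm supplements to the martingale convergence theorem, *J. Appl. Probab.* 14 (1977), 758–775.

[J] S. Janson, Limit theorems for triangular urn schemes, *Probab. Theory Related Fields* 134 (2006), 417–452.

[KM] M. Kuba and H. M. Mahmoud, Two-color balanced affine urn models with multiple drawings, I and II, arXiv:1503.09069 and arXiv:1509.09053.

[KS] M. Kuba and H. Sulzbach, On martingale tail sums in affine two-color urn models with multiple drawings, *J. Appl. Probab.* 54 (2017), 96–117; arXiv:1511.01618.

[L] L. Laulin, A martingale approach for Pólya urn processes, arXiv:2003.04592.

[W] D. Williams, *Probability with Martingales*, Cambridge University Press, 1991.
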